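# A short proof of the sum-of-squares lower bound for coloring random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kothari and Manohar proved that sum-of-squares (SoS) of degree $\Theta(\varepsilon^2\log n)$ cannot refute the $n^{1/2+\varepsilon}$-colorability of $G(n,1/2)$. They deduced this from the planted clique lower bound and from further properties of the construction behind it. We give a short, elementary deduction that uses only the statement of the planted clique bound. One quadratic identity and an orthogonal decomposition replace their eigenvalue and hypercontractivity analysis. The resulting reduction needs no eigenvalue hypothesis, preserves even degrees, and uses fewer colors.

## 1. Introduction

### Definitions

A *pseudo-expectation of degree $d$* is a linear functional $L$ on real polynomials of degree at most $d$ such that $L(1)=1$ and $L(f^2)\ge0$ whenever $\deg f\le d/2$. It *satisfies*

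- the equation $h=0$ if $L(fh)=0$ whenever $\deg f+\deg h\le d$;
- the inequality $h\ge0$ if $L(f^2h)\ge0$ whenever $2\deg f+\deg h\le d$.

A system satisfied by a degree-$d$ pseudo-expectation has no degree-$d$ SoS refutation.

Let $G$ be a graph on $[n]$. An *independent-set pseudo-expectation* for $G$ has variables $x_i$ and satisfies
$$x_i^2=x_i\quad(i\in[n]),\qquad x_ix_j=0\quad(ij\in E(G)).$$
If $d\ge2$, its *marginals* $L(x_i)$ lie in $[0,1]$, since $L(x_i)=L(x_i^2)$ and $L(1-x_i)=L((1-x_i)^2)$.

A *$k$-coloring pseudo-expectation* for $G$ has variables $x_{i,c}$, where $i\in[n]$ and $c\in[k]$, and satisfies
$$x_{i,c}^2=x_{i,c},\qquad x_{i,c}x_{j,c}=0\quad(ij\in E(G)),\qquad \sum_{c=1}^k x_{i,c}\ge1\quad(i\in[n]).$$
These are exactly the coloring constraints of Kothari and Manohar [KM]. We prove their main theorem, with a smaller failure probability.

**Theorem 1.** There is a constant $\gamma>0$ such that the following holds for all large $n$. Let $1/\sqrt{\ln n}\le\varepsilon\le1/2$, let $1\le d\le\gamma\varepsilon^2\ln n$ be an integer, and let $k=\lfloor n^{1/2+\varepsilon}\rfloor$. With probability at least $1-\exp(-n^{\varepsilon/5})$, the graph $G\sim G(n,1/2)$ has a $k$-coloring pseudo-expectation of degree $d$.

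Since $n^\varepsilon\ge e^{\sqrt{\ln n}}$, the failure probability is below every inverse polynomial. The bound in [KM] is $1/\mathrm{poly}(n)$.

### Previous work

The starting point, both in [KM] and here, is the planted clique theorem of Barak, Hopkins, Kelner, Kothari, Moitra and Potechin. We state it for the complement graph.

**Theorem A** ([BHKKMP, Theorem 1.1 and its restatement in Section 2.2]). There is a constant $K>0$ such that, for every $d=d(m)$, with probability $1-o(1)$ the graph $H\sim G(m,1/2)$ has a degree-$d$ independent-set pseudo-expectation $L$ with
$$\sum_{v}L(x_v)\ge m^{1/2-K\sqrt{d/\ln m}}.$$

As this holds for every sequence $d(m)$, the $o(1)$ is uniform in $d$.

Any proof of Theorem 1 must cite or reprove Theorem A, up to the value of $K$. Indeed, in a $k$-coloring pseudo-expectation, the marginals of some color sum to at least $n/k$. The task is the converse: to pass from one large independent set to a cover of all the vertices.

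Kothari and Manohar do this by taking a tensor power of the pseudo-expectation of [BHKKMP]. Their analysis uses:

1. a lower bound, imported from [BHKKMP], on the least nonzero eigenvalue of the moment matrix;
2. a transfer of that bound to the low-degree part of the tensor power;
3. a $2\to4$ hypercontractive inequality for the tensor power;
4. a degree-$k$ indicator polynomial, handled by a second notion of degree and two inductions;
5. the explicit Fourier expansion of the construction in [BHKKMP], with high-moment estimates for sums of graph characters, to bound every marginal from below.

Theirs is the simplest earlier proof that I know. Later work of Potechin and Xu [PX] addresses the harder formulation in which every vertex has exactly one color. That formulation is not part of the theorem of [KM] and is not treated here.

### What is new

We keep the tensor power and use none of items 1–5. Items 1–4 are replaced by a half-page proof of the following reduction.

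**Theorem 2.** Let $d\ge2$ be even. Suppose a graph $G$ has a degree-$d$ independent-set pseudo-expectation $L$ with $L(x_i)\ge p>0$ for all $i$. Then $G$ has a degree-$d$ $k$-coloring pseudo-expectation for every integer $k\ge2d/p$.

This strengthens [KM, Theorem 2]. That result also assumes an eigenvalue bound $\lambda\le1$, yields degree $1+d/2$, and uses $O\big((d/p)\log(n^d/\lambda)\big)$ colors. (For odd $d\ge3$, apply Theorem 2 with $d-1$.)

Item 5 is replaced by averaging over induced subgraphs, which needs no information about how Theorem A is proved. Besides Theorem A, we use only Hoeffding's inequality and the standard net bound for the norm of a matrix. Both are stated where they are used.

## 2. Proof of Theorem 2

The idea is that a polynomial of degree $r$ has total influence at most $r$ over the $k$ colors. Reweighting by its square can therefore cancel the contribution of only $O(r/p)$ colors to a given vertex.

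**The construction.** As in [KM], let $M$ be the $k$-fold tensor power of $L$. This is the linear functional on polynomials of total degree at most $d$ given by
$$M\Big(\prod_{c=1}^k h_c(x_{1,c},\dots,x_{n,c})\Big)=\prod_{c=1}^kL(h_c).\tag{1}$$
Clearly $M(1)=1$. The equality constraints hold because multiplying one of them by a monomial makes a factor in (1) vanish. The moment matrix $(M(uv))_{u,v}$, indexed by monomials of degree at most $d/2$, is a principal submatrix of the $k$-th Kronecker power of the moment matrix of $L$. It is therefore positive semidefinite.

Put $r=d/2-1$, and fix a vertex $i$ and a polynomial $f$ of degree at most $r$. It remains to show that
$$M\Big(f^2\sum_c x_{i,c}\Big)\ge M(f^2).\tag{2}$$

**Splitting $f$ by colors.** Each monomial of $f$ is a product of nonconstant single-color monomials $h_c$, over at most $r$ distinct colors $c$. Write each factor as $M(h_c)+(h_c-M(h_c))$ and expand. This gives
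$$f=\sum_{S\subseteq[k],\ |S|\le r}f_S,$$
where $f_S$ is a linear combination of products $\prod_{c\in S}(h_c-M(h_c))$ of degree at most $r$. If $S\ne S'$, then $M(f_Sf_{S'})=0$, because a color in exactly one of the two sets contributes a zero factor in (1).

For each color $c$, put
$$a_c=\sum_{S\not\ni c}f_S,\qquad b_c=\sum_{S\ni c}f_S.$$
Then $f=a_c+b_c$, and $a_c$ contains no variable of color $c$. By orthogonality,
$$M(f^2)=M(a_c^2)+M(b_c^2),\qquad \sum_cM(b_c^2)=\sum_S|S|\,M(f_S^2)\le r\,M(f^2).\tag{3}$$

**The identity.** Write $x=x_{i,c}$, $a=a_c$ and $b=b_c$. Expanding both sides shows that
$$2x(a+b)^2=xa^2-2b^2+x(a+2b)^2+2(1-x)b^2.\tag{4}$$
Modulo $x^2=x$, the last two terms are $(x(a+2b))^2$ and $2((1-x)b)^2$. These have degree at most $2r+2=d$, so $M$ is nonnegative on both terms. Also, (1) gives $M(xa^2)=L(x_i)M(a^2)\ge pM(a^2)$.

Apply $M$ to (4), and use (3) and $p\le1$:
$$2M(x_{i,c}f^2)\ \ge\ pM(a_c^2)-2M(b_c^2)\ \ge\ pM(f^2)-3M(b_c^2).$$
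Summing over $c$ and using (3) again gives
$$2M\Big(f^2\sum_cx_{i,c}\Big)\ge(pk-3r)\,M(f^2).$$
Since $pk\ge2d\ge3r+2$, this proves (2). ∎

The expansion $f=\sum_Sf_S$ is the Hoeffding–Efron–Stein decomposition [ES; O, Chapter 8]. Centered monomials also appear in [KM], inside the eigenvalue estimate. Identity (4) makes that estimate unnecessary.

## 3. Making every marginal large

Theorem A controls the sum of the marginals, while Theorem 2 needs each of them to be large. Two short lemmas bridge the gap.

The first says that small sets carry little weight. It is the usual eigenvalue bound for the Lovász theta function [L], applied to every induced subgraph.

**Lemma 3.** With probability $1-o(1)$ over $H\sim G(m,1/2)$, every independent-set pseudo-expectation $L$ for $H$ of degree at least 2 satisfies
$$\sum_{v\in T}L(x_v)\le9\sqrt{|T|\ln m}\qquad\text{for all }T\subseteq[m].$$

*Proof.* Let $|T|=s\ge1$ and $w=\sum_{v\in T}L(x_v)$. Let $A_T$ be the $T\times T$ matrix with $0$ on the diagonal, $-1$ on edges and $+1$ on non-edges. The matrix $X=(L(x_ux_v))_{u,v\in T}$ is positive semidefinite, vanishes on edges, and has trace $w$. Since $L\big((\sum_{v\in T}x_v-w)^2\big)\ge0$,
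$$w^2\le L\Big(\Big(\sum_{v\in T}x_v\Big)^2\Big)=w+\operatorname{tr}(A_TX)\le w\,(1+\|A_T\|).$$
Thus $w\le1+\|A_T\|$, and it suffices to show that $\|A_T\|\le8\sqrt{s\ln m}$ for all $T$.

There is a set $N$ of at most $9^s$ unit vectors in $\mathbb R^s$ such that $\|B\|\le2\max_{z\in N}|z^\top Bz|$ for every symmetric $B$ [V, Lemmas 5.2 and 5.4]. For a fixed unit vector $z$, the quantity $z^\top A_Tz$ is a linear combination of independent uniform signs whose squared coefficients sum to at most 2. Hoeffding's inequality [H] therefore gives
$$\Pr\big[|z^\top A_Tz|\ge y\big]\le2e^{-y^2/4}.$$
Take $y=4\sqrt{s\ln m}$. By a union bound over $T$ and $z\in N$, the failure probability is at most $\sum_{s\ge1}m^s\cdot9^s\cdot2m^{-4s}=o(1)$. ∎

The second lemma passes from some vertices to all vertices. Its proof adapts Hoeffding's device of studying an average over all subsets through disjoint blocks [H].

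**Lemma 4.** Let $d\ge2$. Assign to every graph $H$ on $[m]$ a degree-$d$ independent-set pseudo-expectation $L_H$. Suppose that
$$\Pr[L_H(x_v)\ge\beta]\ge q$$
for $H\sim G(m,1/2)$ and an independent uniform $v\in[m]$. Let $t$ be a positive integer with $tm\le n$. Then, with probability at least $1-2ne^{-qt}$, the graph $G\sim G(n,1/2)$ has a degree-$d$ independent-set pseudo-expectation whose marginals are all at least $\beta m/(2tn)$.

*Proof.* For an injection $\phi:[m]\to[n]$, let $G_\phi$ be the graph on $[m]$ in which $uv$ is an edge exactly when $\phi(u)\phi(v)\in E(G)$. Define $L_\phi(f)$ by substituting $x_v$ for $x_{\phi(v)}$, setting all other variables to zero, and applying $L_{G_\phi}$. Each $L_\phi$ is an independent-set pseudo-expectation for $G$. Hence so is their average $L$ over all injections.

Fix a vertex $i$. Let $\Phi$ be the set of injections whose image contains $i$; these form a fraction $m/n$ of all injections. Call $\phi\in\Phi$ *good* if $L_\phi(x_i)\ge\beta$, and let $\rho(G)$ be the fraction of $\Phi$ that is good. Marginals are nonnegative, so
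$$L(x_i)\ge\frac mn\,\rho(G)\,\beta.\tag{5}$$

Independently of $G$, choose $(\phi_1,\dots,\phi_t)\in\Phi^t$ uniformly among the tuples whose images pairwise meet only in $i$. Such tuples exist because $tm\le n$. By symmetry, each $\phi_j$ is uniform in $\Phi$, and the positions $v_j=\phi_j^{-1}(i)$ are independent and uniform in $[m]$.

Given the tuple, the graphs $G_{\phi_j}$ depend on disjoint sets of vertex pairs of $G$. So the pairs $(G_{\phi_j},v_j)$ are independent copies of $(H,v)$, and
$$\Pr[\text{no }\phi_j\text{ is good}]\le(1-q)^t\le e^{-qt}.$$
On the other hand, for any fixed $G$ with $\rho(G)<1/(2t)$, the union bound shows that no $\phi_j$ is good with probability at least $1/2$. Therefore
$$\Pr[\rho(G)<1/(2t)]\le2e^{-qt}.$$
Now apply (5) and take a union bound over $i$. ∎

## 4. Proof of Theorem 1

Take $\gamma=1/(256K^2)$. A pseudo-expectation restricts to any smaller degree, so we may round $d$ up to an even integer. After rounding, $d\le2\gamma\varepsilon^2\ln n$. Set
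$$t=\lceil n^{\varepsilon/2}\rceil,\qquad m=\lfloor n/t\rfloor,\qquad W=m^{1/2-\varepsilon/8},\qquad\beta=\frac W{2m}.$$
For large $n$ we have $t\le2n^{\varepsilon/2}$ and $m\ge n^{1-\varepsilon/2}/4\ge\sqrt n$. In particular, $K\sqrt{d/\ln m}\le\varepsilon/8$.

By Theorem A and Lemma 3, at least half of the graphs $H$ on $[m]$ both satisfy the conclusion of Lemma 3 and have a degree-$d$ independent-set pseudo-expectation with marginals summing to at least $W$. For each such $H$, choose one and call it $L_H$. For all other $H$, let $L_H$ be evaluation at $0$.

For a graph of the first kind, put $T=\{v:L_H(x_v)\ge\beta\}$. The marginals outside $T$ sum to at most $\beta m=W/2$. Lemma 3 then gives $W/2\le9\sqrt{|T|\ln m}$, so $|T|\ge W^2/(324\ln m)$. Hence Lemma 4 applies with
$$q=\frac{W^2}{648\,m\ln m}\ge\frac{n^{-\varepsilon/4}}{648\ln n}.$$
It gives a degree-$d$ independent-set pseudo-expectation for $G$ whose marginals are all at least
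$$p=\frac W{4tn}\ge\frac1{16}\,n^{-1/2-7\varepsilon/8},$$
except with probability at most $2n\exp\big(-n^{\varepsilon/4}/(648\ln n)\big)$.

Finally, $n^\varepsilon\ge e^{\sqrt{\ln n}}$ outgrows every power of $\ln n$, while $d=O(\ln n)$. So for large $n$, uniformly in $\varepsilon$, the failure probability is at most $\exp(-n^{\varepsilon/5})$, and
$$pk\ge n^{\varepsilon/8}/32\ge2d.$$
Theorem 2 now gives the required $k$-coloring pseudo-expectation. ∎

## References

[BHKKMP] B. Barak, S. B. Hopkins, J. Kelner, P. K. Kothari, A. Moitra and A. Potechin. A nearly tight sum-of-squares lower bound for the planted clique problem. FOCS 2016; *SIAM J. Comput.* 48 (2019). Numbering follows arXiv:1604.03084.

[ES] B. Efron and C. Stein. The jackknife estimate of variance. *Ann. Statist.* 9 (1981), 586–596.

[H] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963), 13–30.

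[KM] P. K. Kothari and P. Manohar. A stress-free sum-of-squares lower bound for coloring. CCC 2021. arXiv:2105.07517.

[L] L. Lovász. On the Shannon capacity of a graph. *IEEE Trans. Inform. Theory* 25 (1979), 1–7.

[O] R. O'Donnell. *Analysis of Boolean Functions.* Cambridge University Press, 2014.

[PX] A. Potechin and J. Xu. Sum-of-squares lower bounds for coloring random graphs. STOC 2025.

[V] R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. In *Compressed Sensing*, Cambridge University Press, 2012. arXiv:1011.3027.
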